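\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[small,it]{caption}
\usepackage[small]{titlesec}
\usepackage[hidelinks]{hyperref}

\titleformat{\section}{\large\scshape}{\thesection.}{1em}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Geom}{\operatorname{Geom}}
\newcommand{\zpm}{0/\mathord{\pm}1}

\title{\scshape A Short Proof that Bounded Lettericity\\
Is Equivalent to Geometric Griddability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alecu, Ferguson, Kant\'e, Lozin, Vatter, and Zamaraev showed that the
geometrically griddable permutation classes are exactly those whose inversion
graphs have bounded lettericity. We give a short proof of their theorem that
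uses only the definitions. Instead of finding a monotone gridding and refining
it, we read a geometric drawing directly from a lettering.
\end{abstract}

\section{Introduction}

Graphs and permutations both become easier to study when they can be written
as words over a finite alphabet. For graphs, one such description is provided
by the letter graphs of Petkov\v{s}ek~\cite{petkovsek}, and for permutations,
by the geometric grid classes of Albert, Atkinson, Bouvel, Ru\v{s}kuc, and
Vatter~\cite{aabrv}. Alecu, Lozin, de Werra, and Zamaraev~\cite{alwz} showed
that the second description yields the first on passing to inversion graphs,
and conjectured the converse. Their conjecture was settled by the following
result.

\begin{theorem}[Alecu, Ferguson, Kant\'e, Lozin, Vatter, and
Zamaraev~\cite{afklvz}]
\label{thm-main}
A permutation class $\C$ is geometrically griddable precisely when its class
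$G_\C$ of inversion graphs has bounded lettericity.
\end{theorem}

The proof of the converse in~\cite{afklvz} has several stages. It obtains a
monotone gridding from the griddability theorem of Huczynska and
Vatter~\cite{hv}, refines the alphabet by the cells, assigns a reading order to
each new letter, and refines the cells by the letters. It then shows that the
reading orders agree along rows and columns, and that the resulting row and
column orders are consistent. The only other proof we know of is in Alecu's
thesis~\cite{alecu}. That proof uses the locally ordered hypergraphs of Alecu
and Lozin~\cite{al} and, according to~\cite{afklvz}, follows a similar outline.

The proof given here needs no monotone gridding, and hence no griddability
theorem, and it makes neither refinement. It rests on a single statement about
pairs of consecutive entries, Proposition~\ref{prop-steps}. Once some redundant
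entries are deleted, this statement implies that if we read the permutation by
position or by value, then our place in the encoding word changes direction
only a bounded number of times. Cutting at these changes produces the columns
and rows, and the drawing is then given by a formula.

Several ingredients come from earlier work. From~\cite{afklvz} we take the
relationship between separation and word order, the contraction of monotone
intervals (in a modified form), and the aim of making one word serve for both
the graph and the permutation. Placing points in oriented cells according to
their order in a word goes back to Vatter and Waton~\cite{vw} and
to~\cite{aabrv}. What is new is Proposition~\ref{prop-steps} and its use to
construct the grid.

Sections~\ref{sec-letters} and~\ref{sec-grids} contain the definitions and the
easier implication. The converse is proved in Section~\ref{sec-proof}, and
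Section~\ref{sec-conclusion} discusses the size of the grid.

\section{Permutations, Inversion Graphs, and Lettericity}
\label{sec-letters}

Given a finite alphabet $\Sigma$ and a \emph{decoder} $D\subseteq\Sigma^2$, the
\emph{letter graph} of a word $w\in\Sigma^n$ has vertices $1,\dots,n$, with
$i<j$ adjacent exactly when $(w(i),w(j))\in D$. The \emph{lettericity} of a
graph is the least size of an alphabet over which it is isomorphic to a letter
graph.

A finite set $P$ of points in the plane is \emph{generic} if no two of its
points lie on a horizontal or vertical line. We identify a permutation $\pi$
with the generic set of points $(i,\pi(i))$. A \emph{permutation class} is a
set of permutations closed under deleting entries and relabeling the rest in
order. For distinct $p,q\in P$, let $s(p,q)=1$ if one of these points lies
northeast of the other, and $s(p,q)=-1$ otherwise. The \emph{inversion graph}
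of $P$ has vertex set $P$, and its edges are the pairs with $s(p,q)=-1$. We
write $G_\C$ for the set of inversion graphs of members of $\C$.

It is convenient to regard positions in a word as times. A
\emph{$k$-lettering} of $P$ consists of an alphabet $\Sigma$ of size $k$, a
decoder $D\subseteq\Sigma^2$, \emph{letters} $\lambda(p)\in\Sigma$, and
distinct \emph{times} $\tau(p)\in(0,\frac12)$ for the points $p\in P$, such
that whenever $\tau(p)<\tau(q)$,
\begin{equation}
\label{eq-lettering}
	s(p,q)=-1 \iff (\lambda(p),\lambda(q))\in D.
\end{equation}
Thus $P$ has a $k$-lettering exactly when its inversion graph has lettericity
at most $k$.

Given a lettering, we write $[p,q]\in\{1,-1\}$ for the sign of
$\tau(q)-\tau(p)$. A sequence of points is \emph{monotone in time} if $\tau$
increases along it or decreases along it. We also give each point a sign,
setting $s(p)=-1$ if $(\lambda(p),\lambda(p))\in D$ and $s(p)=1$ otherwise, so
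that
\begin{equation}
\label{eq-same-letter}
	s(p,q)=s(p)\quad\text{whenever $p\neq q$ and $\lambda(p)=\lambda(q)$.}
\end{equation}

A point \emph{separates} two others if it lies between them in exactly one of
the two coordinates. The following fact appears in Ferguson and
Vatter~\cite[Proposition~2.1]{fv} and in~\cite[Proposition~6.1]{afklvz}.

\begin{observation}
\label{obs-separate}
If $u$ and $u'$ have the same letter and $z$ separates them, then the sequence
$u,z,u'$ is monotone in time.
\end{observation}
\begin{proof}
Separation gives $s(z,u)\neq s(z,u')$. By~\eqref{eq-lettering}, these signs
would be equal if $z$ were earlier than both $u$ and $u'$, or later than both.
\end{proof}

\section{Geometric Grid Classes}
\label{sec-grids}

A \emph{drawing} of a generic set $P$ on a figure $F\subseteq\mathbb{R}^2$ is a
map $P\to F$ that preserves the strict left-to-right and bottom-to-top orders.
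The \emph{standard figure} of a $\zpm$ matrix $M$ consists of the open diagonal
of slope $M(i,j)$ of the square $[i-1,i]\times[j-1,j]$, for each nonzero entry
$M(i,j)$. The permutations that can be drawn on it form the \emph{geometric
grid class} $\Geom(M)$, and subclasses of geometric grid classes are called
\emph{geometrically griddable}.

As noted in~\cite[Section~6.5]{afklvz}, one family of figures suffices. Let
$X_m$ be the $m\times m$ array of crosses formed by the open segments
\[
	\bigl\{(i+ct,\ j+rt) : 0<t<\tfrac12\bigr\},
	\qquad i,j\in\{1,\dots,m\},\quad c,r\in\{1,-1\}.
\]
We call this segment the \emph{arm} $(i,j,c,r)$. Its slope is $cr$.

\begin{observation}
\label{obs-crosses}
A permutation class is geometrically griddable if and only if, for some $m$,
all of its members can be drawn on $X_m$.
\end{observation}
\begin{proof}
The map $(x,y)\mapsto(2x-1,2y-1)$ takes $X_m$ to the standard figure of the
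$2m\times 2m$ matrix with entries $M(a,b)=(-1)^{a+b}$. Conversely, translation
by $(\frac12,\frac12)$ takes any standard figure, apart from the midpoints of
its segments, into some $X_m$. A point drawn at a midpoint can be moved
slightly along its segment without changing either order.
\end{proof}

The easier half of Theorem~\ref{thm-main} follows by using arms as letters.
This is the argument of~\cite{alwz,afklvz}, written in coordinates.

\begin{theorem}[Alecu, Lozin, de Werra, and Zamaraev~\cite{alwz}]
\label{thm-easy}
For every geometrically griddable class $\C$, the lettericity of $G_\C$ is
bounded.
\end{theorem}
\begin{proof}
Take $m$ as in Observation~\ref{obs-crosses} and draw a member of $\C$ on
$X_m$. List its points by increasing parameter $t$, breaking ties arbitrarily.
Suppose that $p=(i+ct,j+rt)$ is listed before $p'=(i'+c't',j'+r't')$. The
difference $(i'+c't')-(i+ct)$ is nonzero. It has the sign of $i'-i$ if
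$i\neq i'$, and otherwise, since $t\le t'$, it has the sign $c'$. The second
coordinates behave in the same way. Hence $s(p,p')$ is determined by the
ordered pair of arms containing $p$ and $p'$, and so the inversion graph has
lettericity at most $4m^2$.
\end{proof}

\section{Proof of the Main Result}
\label{sec-proof}

Let $P$ be a generic set with a $k$-lettering. Our goal is to draw $P$ on
$X_m$, where $m$ depends only on $k$, with each point $p$ on an arm of slope
$s(p)$.

Call two points $u,v\in P$ a \emph{redundant pair} if no point of $P$ lies
between them in either coordinate and $s(u)=s(v)=s(u,v)$. Such points can be
drawn side by side on one arm, so the main case is that in which $P$ is
\emph{reduced}, meaning that it has no redundant pair. In this case we show
that time runs steadily past all but boundedly many points, both horizontally
and vertically. We then use time as the parameter along the arms.

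\subsection{Steps and their types}

A \emph{horizontal step} is a pair $(u,v)$ in which $v$ immediately follows $u$
in the left-to-right order of $P$. Its \emph{direction} is $[u,v]$. If any
points lie vertically between $u$ and $v$, we fix one of them, $z$, and call it
the \emph{witness} of the step. The witness lies to the left of both $u$ and
$v$ or to the right of both. The \emph{type} of the step records
\begin{itemize}
\item the ordered pair of letters $(\lambda(u),\lambda(v))$,
\item whether the witness is on the left, on the right, or absent, and
\item the relative order of the times of $u$, $v$, and (if present) $z$.
\end{itemize}
For each ordered pair of letters there are at most $6+6+2=14$ types.
\emph{Vertical steps}, with their directions, witnesses, and types, are defined
by exchanging the two coordinates. This exchange preserves every sign $s(p,q)$,
so the next result also holds for vertical steps, with ``below'' in place of
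``to the left of''.

\begin{proposition}
\label{prop-steps}
Suppose that $P$ is reduced, and that $(u,v)$ and $(u',v')$ are horizontal
steps of the same type, with $u$ to the left of $u'$. Then their common
direction equals both $[u,u']$ and $[v,v']$.
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5, every node/.style={font=\footnotesize}]
	\draw[gray, dashed] (0,1) rectangle (3,3);
	\draw[thick] (0,1)--(1,4.5) (3,3)--(4,6);
	\foreach \x/\y in {0/1,1/4.5,3/3,4/6} \fill (\x,\y) circle (4pt);
	\node[below] at (0,1) {$u$};
	\node[above] at (1,4.5) {$v$};
	\node[right] at (3,3) {$u'$};
	\node[above] at (4,6) {$v'$};
	\begin{scope}[xshift=9cm]
	\draw[gray, dashed] (2,1) rectangle (5,4);
	\draw[thick] (2,1)--(3,3) (5,4)--(6,6);
	\draw[dotted] (0.8,2)--(2.5,2) (0,5)--(5.5,5);
	\foreach \x/\y in {2/1,3/3,5/4,6/6,0.8/2,0/5} \fill (\x,\y) circle (4pt);
	\node[below] at (2,1) {$u$};
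	\node[right] at (3,3) {$v$};
	\node[right] at (5,4) {$u'$};
	\node[above] at (6,6) {$v'$};
	\node[left] at (0.8,2) {$z$};
	\node[left] at (0,5) {$z'$};
	\end{scope}
\end{tikzpicture}
\caption{Two steps of the same type. On the left, $v$ separates $u$ and $u'$.
On the right it does not, and we use the witnesses instead.}
\label{fig-steps}
\end{figure}

\begin{proof}
The claim is immediate if $v=u'$, so suppose that $v$ lies horizontally between
$u$ and $u'$, as in Figure~\ref{fig-steps}. If $v$ separates $u$ and $u'$, then
Observation~\ref{obs-separate} and the equality $[u,v]=[u',v']$ show that
$u,v,u',v'$ is monotone in time, and we are done. (This case
parallels~\cite[Proposition~6.2]{afklvz}.)

Otherwise $v$ lies between $u$ and $u'$ in both coordinates. As the steps have
the same type, \eqref{eq-lettering} gives $s(u,v)=s(u',v')$, so the points
$u,v,u',v'$ form an increasing or a decreasing sequence in the plane. In
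particular, $s(u)=s(v)=s(u,v)$ by~\eqref{eq-same-letter}. Since $P$ is reduced,
$(u,v)$ must have a witness $z$, and thus $(u',v')$ has a witness $z'$ on the
same side. The vertical order of these six points is $u,z,v,u',z',v'$ or its
reverse. We may assume that the witnesses are on the left: a half-turn of the
plane preserves the lettering and replaces our steps by $(v',u')$ and $(v,u)$,
for which the claim is equivalent.

Now $z$ separates $u$ and $u'$. By Observation~\ref{obs-separate} and the
equality $[u,z]=[u',z']$,
\begin{equation}
\label{eq-first}
	u,\ z,\ u',\ z'\quad\text{is monotone in time.}
\end{equation}
Thus $z'$ is not between $u$ and $u'$ in time, so it does not separate them. As
it is not vertically between them, it is not horizontally between them either.
Being to the left of $u'$, it therefore lies to the left of $u$, and so it
separates $v$ and $v'$. By Observation~\ref{obs-separate} and the equality
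$[z,v]=[z',v']$,
\begin{equation}
\label{eq-second}
	z,\ v,\ z',\ v'\quad\text{is monotone in time.}
\end{equation}
Both sequences list $z$ before $z'$, so $[u,u']$, $[v,v']$, $[u,z]$, and
$[z,v]$ are all equal to $[z,z']$. The last two of these force $[u,v]=[z,z']$
as well.
\end{proof}

\subsection{Column and row signs}

Each point belongs to at most four steps, which join it to the next point to
its left, to its right, below it, and above it. The \emph{profile} of a point
records its letter and, for each of these four sides, the type of the step on
that side or the fact that there is none. The number of profiles is at most
\[
	N=k(14k+1)^4.
\]
Call a point \emph{ordinary} if some other point has the same profile, and
\emph{exceptional} otherwise. There are at most $N$ exceptional points.

\begin{proposition}
\label{prop-signs}
Suppose that $P$ is reduced and $p\in P$ is ordinary. Then $p$ belongs to two
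horizontal steps with a common direction $c(p)$ and to two vertical steps with
a common direction $r(p)$, and $c(p)r(p)=s(p)$.
\end{proposition}
\begin{proof}
Let $q\neq p$ have the same profile as $p$. Only one point of $P$ lacks a step
on any given side, so $p$ and $q$ have all four steps. Let $\xi$ and $\eta$ be
the signs of the first and second coordinates of $q-p$. Apply
Proposition~\ref{prop-steps} to the horizontal steps that begin at $p$ and $q$,
and then to those that end at $p$ and $q$. This shows that both horizontal
steps at $p$ have direction $\xi\cdot[p,q]$. Likewise, both vertical steps at
$p$ have direction $\eta\cdot[p,q]$. The product of these directions is
$\xi\eta=s(p,q)$, which equals $s(p)$ by~\eqref{eq-same-letter}.
\end{proof}

\subsection{The drawing}

\begin{proposition}
\label{prop-drawing}
Every generic set $P$ with a $k$-lettering can be drawn on $X_{2N+1}$ so that
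each point $p$ lies on an arm of slope $s(p)$.
\end{proposition}
\begin{proof}
We use induction on $|P|$. Suppose first that $u$ and $v$ form a redundant
pair. The set $P\setminus\{v\}$ inherits the lettering, with the same decoder
and thus the same signs, so it has a drawing of the required kind. The arm
containing $u$ is open and has slope $s(u)=s(v)=s(u,v)$. Place $v$ on this arm,
on the appropriate side of $u$, and so close to $u$ that every other point
compares with $v$ as it does with $u$ in both coordinates. This gives the
required drawing of $P$.

Now suppose that $P$ is reduced. Proposition~\ref{prop-signs} defines $c(p)$
and $r(p)$ for ordinary points. For exceptional points set $c(p)=1$ and
$r(p)=s(p)$, so that $c(p)r(p)=s(p)$ holds for all points.

Divide the left-to-right order of $P$ into \emph{columns}: each exceptional
point is a column, and so is each maximal run of ordinary points. There are at
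most $2N+1$ columns, which we number from left to right. Consecutive points of
a column are ordinary and form a step, whose direction is the value of $c$ at
each of them. Therefore, on each column, $c$ is constant and $c(p)\tau(p)$
increases from left to right. Divide the bottom-to-top order into \emph{rows}
in the same way, so that on each row $r(p)\tau(p)$ increases from bottom to
top.

If $p$ lies in column $i$ and row $j$, draw it at
\[
	\bigl(i+c(p)\tau(p),\ \ j+r(p)\tau(p)\bigr).
\]
This point lies on an arm of $X_{2N+1}$ of slope $c(p)r(p)=s(p)$. We have just
seen that the left-to-right order is preserved within each column, and it is
preserved between different columns because $0<\tau<\frac12$. The same
reasoning applies to rows and the bottom-to-top order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If every graph in $G_\C$ has lettericity at most $k$, then every member of $\C$
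can be drawn on $X_{2N+1}$ by Proposition~\ref{prop-drawing}. Since $N$ depends
only on $k$, Observation~\ref{obs-crosses} shows that $\C$ is geometrically
griddable. The other implication is Theorem~\ref{thm-easy}.
\end{proof}

\section{Concluding Remarks}
\label{sec-conclusion}

The bound on the grid in~\cite{afklvz} is expressed in terms of both the
lettericity and the size of an initial monotone gridding. The proof above gives
one explicit matrix, with $O(k^5)$ rows and columns, whose geometric grid class
contains every permutation with an inversion graph of lettericity at most $k$.

A small change lowers the exponent. Each of the three equalities in
Proposition~\ref{prop-signs} concerns only two sides of $p$: left and right,
below and above, or right and above. We may therefore call $p$ ordinary if it
has all four steps and, for each of these three pairs of sides, some other
point has steps of the same types on those two sides. The proof of that
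proposition then applies with a separate choice of $q$ for each equality. At
most $4+3k(14k)^2$ points are now exceptional, so $O(k^3)$ rows and columns
suffice.

On the other hand, the size must grow at least linearly. The inversion graph of
$2143\cdots(2k)(2k-1)$ is a matching, which can be encoded with one letter for
each of its $k$ edges. In a drawing of this permutation on the standard figure
of a $d\times d$ matrix, each of the $2d-2$ interior grid lines splits at most
one inversion. The unsplit inversions occupy distinct cells that progress
weakly upward and to the right, so there are at most $2d-1$ of them. Hence
$k\le 4d-3$. We do not know whether $O(k)$ rows and columns always suffice.

\begin{thebibliography}{9}
\small

\bibitem{aabrv}
\textsc{Albert, M.~H., Atkinson, M.~D., Bouvel, M., Ru\v{s}kuc, N., and
Vatter, V.}
Geometric grid classes of permutations.
\emph{Trans. Amer. Math. Soc.} 365, 11 (2013), 5859--5881.

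\bibitem{alecu}
\textsc{Alecu, B.}
\emph{A Parametric Approach to Hereditary Classes}.
PhD thesis, University of Warwick, 2021.

\bibitem{afklvz}
\textsc{Alecu, B., Ferguson, R., Kant\'e, M.~M., Lozin, V., Vatter, V., and
Zamaraev, V.}
Letter graphs and geometric grid classes of permutations.
\emph{SIAM J. Discrete Math.} 36, 4 (2022), 2774--2797.
Numbering refers to arXiv:2107.03447.

\bibitem{al}
\textsc{Alecu, B., and Lozin, V.}
Understanding lettericity I: a structural hierarchy.
arXiv:2106.03267.

\bibitem{alwz}
\textsc{Alecu, B., Lozin, V., de Werra, D., and Zamaraev, V.}
Letter graphs and geometric grid classes of permutations: characterization and
recognition.
\emph{Discrete Appl. Math.} 283 (2020), 482--494.

\bibitem{fv}
\textsc{Ferguson, R., and Vatter, V.}
Letter graphs and modular decomposition.
\emph{Discrete Appl. Math.} 309 (2022), 215--220.

\bibitem{hv}
\textsc{Huczynska, S., and Vatter, V.}
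Grid classes and the Fibonacci dichotomy for restricted permutations.
\emph{Electron. J. Combin.} 13 (2006), Paper R54.

\bibitem{petkovsek}
\textsc{Petkov\v{s}ek, M.}
Letter graphs and well-quasi-order by induced subgraphs.
\emph{Discrete Math.} 244 (2002), 375--388.

\bibitem{vw}
\textsc{Vatter, V., and Waton, S.}
On partial well-order for monotone grid classes of permutations.
\emph{Order} 28 (2011), 193--199.

\end{thebibliography}

\end{document}
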